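# A short proof that truthfulness in expectation fails for submodular auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dughmi and Vondrák proved that no approximately truthful-in-expectation mechanism making polynomially many value queries achieves an $n^{-\gamma}$-approximation for combinatorial auctions with $n$ submodular bidders. We give a short, self-contained proof. It writes down $\lceil\log_2 n\rceil+1$ explicit valuations and adds their incentive constraints around a cycle. The same argument gives their theorem on combinatorial public projects. It also improves the exponent from about $e^{-20}$ to $1/15$, and the permitted loss in truthfulness from $e^{-40}$ to $1/100$.

## 1. Introduction

### The model

Let $M$ be a set of $m$ items. A *valuation* is a monotone submodular function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. A randomized mechanism accesses the reported valuations through value queries: it names $S$ and receives $v(S)$.

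In a *combinatorial auction*, the mechanism gives disjoint bundles to $n$ bidders. In a *flexible combinatorial public project*, it chooses one set of at most $k$ items, which every player receives. Welfare is the sum of the players' values. The mechanism is a *$c$-approximation* if, on every input, its expected welfare is at least $c$ times the optimum.

Fix one player and the reports of the others. When she reports $w$, let $R(w)$ be the random set she receives and $p(w)$ her expected payment. As in [DV], the mechanism is *$(1-\varepsilon)$-approximately truthful in expectation* if expected payments are nonnegative and, for every player, all reports of the others, and all valuations $v,w$,

$$
\mathbb E\,v(R(v))-p(v)\ \ge\ (1-\varepsilon)\bigl(\mathbb E\,v(R(w))-p(w)\bigr).
$$

Like [DV], we use only the weaker consequence

$$
\mathbb E\,v(R(v))-p(v)\ \ge\ (1-\varepsilon)\,\mathbb E\,v(R(w))-p(w). \tag{T}
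$$

### Previous results

Without incentives, submodular auctions admit a $(1-1/e)$-approximation with polynomially many value queries [V08]. A truthful mechanism achieves $\Omega(m^{-1/2})$ [DNS]. Dobzinski [D] showed that this exponent is optimal for universally truthful mechanisms. Daniely, Schapira and Shahaf [DSS] simplified part of the argument for deterministic mechanisms. These auction lower bounds do not cover truthfulness in expectation, under which $1-1/e$ is achievable for explicit coverage valuations [DRY].

Dughmi and Vondrák [DV, Theorem 5.1] proved that there are constants $\varepsilon,\gamma>0$ such that no $(1-\varepsilon)$-approximately truthful-in-expectation auction making polynomially many value queries beats the factor $n^{-\gamma}$, where $m=\mathrm{poly}(n)$. Their proof gives $\varepsilon=e^{-40}$ and $\gamma\approx e^{-20}$, with $m=n^{\log_2 400}$. They proved a similar theorem for public projects with one player [DV, Theorems 4.1 and 4.2].

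Dobzinski and Vondrák [DoV] built on that proof to obtain hardness for succinctly represented valuations, assuming $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. I know of no earlier proof of the value-oracle theorem that is simpler than the original.

### The result

**Theorem.** *Let $0\le\varepsilon<1-\sqrt{8/9}\approx0.057$, and put*

$$
r=(1-\varepsilon)\sqrt{9/8}>1,\qquad \gamma=\log_2 r .
$$

*Let $n\ge4$ and $m\ge n^4$ be integers, and consider either*

* *(a) combinatorial auctions with $n$ bidders and $m$ items, or*
* *(b) flexible public projects with one player, $m$ items and $k=\lfloor m/n\rfloor$.*

*Suppose a $c$-approximation mechanism satisfies* (T) *and, on every input, computes its allocation with at most $\exp(m^{1/3}/4)$ value queries in expectation. Then*

$$
c\ \le\ \frac{56\,r}{r-1}\;n^{-\gamma}.
$$

For $\varepsilon=1/100$ we have $\gamma>0.07>1/15$. Taking $m=n^4$ with $n$ large gives $c<n^{-1/15}=m^{-1/60}$. Thus (a) contains the main theorem of [DV], and (b) contains their theorem for public projects.

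Part (b) also covers $(1-\varepsilon)$-approximately maximal-in-distributional-range rules, since for one player these satisfy (T) with $p\equiv0$. The mechanism may be non-uniform and computationally unbounded. Its payments may use any number of queries, and it need not be individually rational.

### What is new and what is borrowed

Hiding a random set from value queries is the symmetry-gap method [FMV, MSV, V09]. The random halving chain comes from [DV]. Two further ideas come from [D]: fixing the other bidders and using the incentive constraints directly, and giving each bidder a random desired set together with a small value for all items.

There are two new steps.

1. **A square-root valuation that reproduces itself.** We construct a valuation that looks like $\sqrt{|S\cap B|}$ to the mechanism but dominates $\sqrt{9/8}\,\sqrt{|S\cap A|}$ for a hidden half $A$ of $B$, up to small errors. The same function appears on both sides, so the gains multiply from level to level. This replaces the gap-amplification lemma of [DV, Appendix B.3], a two-case induction on a nonlinear potential with thresholds that depend on the mechanism. Its authors call it the most challenging part of their proof.

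2. **A single cycle of misreports.** Our valuations do not depend on the mechanism, so we can list them in advance and add (T) around a cycle, as in Rochet's cyclic monotonicity [R]. The payments cancel. This replaces the distribution menus, their closed convex hulls and the separation argument [DV, Appendices C.2–C.4]. It also removes the reduction to maximal-in-distributional-range rules [DV, Appendix A].

Besides the Chebyshev and Cauchy–Schwarz inequalities, we use only Hoeffding's bound [H]: a sum of at most $m$ independent uniform signs exceeds $x>0$ with probability at most $e^{-x^2/(2m)}$.

Throughout, we write

$$
t=m^{1/3},\qquad g_A(S)=\sqrt{|S\cap A|}\quad(A\subseteq M).
$$

Each $g_A$ is a valuation because the square root is increasing and concave.

## 2. A valuation with a hidden half

For real $a\ge0$ and $b>0$, define

$$
\psi(a,b)=
\begin{cases}
\sqrt{a+b}, & a\le b,\\[4pt]
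\dfrac{3a+b}{\sqrt{8a}}, & a\ge b.
\end{cases}
$$

As a function of $b$, the second formula is the tangent to the first at $b=a$. For $A\subseteq B\subseteq M$, define

$$
f_{A,B}(S)=\psi\bigl(|S\cap A|,\ |S\cap(B\setminus A)|+t^2\bigr)-t .
$$

**Lemma 1.** *The function $f_{A,B}$ is a valuation, and $\sqrt{9/8}\;g_A-t\le f_{A,B}\le\sqrt{2m}$.*

*Proof.* Where $a\le b$, the first partial derivatives of $\psi$ are positive and all second partial derivatives are negative. Where $a\ge b$, the function $\varphi=\sqrt8\,\psi=3a^{1/2}+ba^{-1/2}$ satisfies

$$
\varphi_a=\frac{3a-b}{2a^{3/2}}>0,\qquad \varphi_b=\frac1{a^{1/2}}>0,
$$

$$
\varphi_{aa}=\frac{3(b-a)}{4a^{5/2}}\le0,\qquad
\varphi_{ab}=-\frac1{2a^{3/2}}<0,\qquad
\varphi_{bb}=0 .
$$

On the line $a=b$, both formulas give $\psi=\sqrt{2a}$ and $\psi_a=\psi_b=1/\sqrt{8a}$. Hence, on the whole domain, $\psi_a$ and $\psi_b$ are continuous, positive and nonincreasing in each variable.

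The marginal value of an item of $B$ is the integral of $\psi_a$ or $\psi_b$ over a unit segment. It is therefore positive and does not increase as $S$ grows. Items outside $B$ have marginal value zero, and $f_{A,B}(\emptyset)=\psi(0,t^2)-t=0$. So $f_{A,B}$ is a valuation.

The first formula for $\psi$ is at least $\sqrt{2a}$ on its region, and the second is at least $\sqrt{9a/8}$. This gives the lower bound. Finally,

$$
f_{A,B}\le\psi(m,m+t^2)-t=\sqrt{2m+t^2}-t\le\sqrt{2m}.\qquad\blacksquare
$$

In the next two lemmas, fix a mechanism as in the Theorem, one player, and the reports of all other players.

**Lemma 2.** *Fix $B\subseteq M$ and $\lambda>0$. Let $A$ be a uniformly random subset of $B$, and let $R=R(\lambda f_{A,B})$. Then*

$$
\mathbb E\,f_{A,B}(R)\ \le\ \mathbb E\,g_B(R)+3t .
$$

*Proof.* Call a set $S$ *revealing* if $|S\cap A|-|S\cap(B\setminus A)|>t^2$. By Hoeffding's bound, a fixed set is revealing with probability at most $e^{-t^4/(2m)}=e^{-t/2}$. On every non-revealing set, $f_{A,B}$ agrees with the valuation

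$$
h(S)=\sqrt{|S\cap B|+t^2}-t\ \le\ g_B(S),
$$

which does not depend on $A$.

Run the allocation algorithm on the report $\lambda h$. Its queries and the set it gives our player are independent of $A$, and in expectation there are at most $e^{t/4}+1$ of these sets. Take a union bound for each outcome of the coins, and then average over the coins. The probability that any of these sets is revealing is at most $(e^{t/4}+1)e^{-t/2}\le 2e^{-t/4}$.

If none is revealing, the run on $\lambda f_{A,B}$ with the same coins is identical, and $f_{A,B}(R)=h(R)\le g_B(R)$. Otherwise we use $f_{A,B}(R)\le\sqrt{2m}$. Since $\sqrt t\le e^{t/4}$, this second case contributes at most

$$
2e^{-t/4}\sqrt{2t^3}\le 2\sqrt2\,t\le3t
$$

to the expectation. $\blacksquare$

## 3. A cycle of misreports

The next lemma says that a player who wants a sparse random set gets little value compared with the square root of the size of her bundle.

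**Lemma 3.** *Let $\ell\ge1$ be an integer, and let $A$ contain each item independently with probability $2^{-\ell}$. Put*

$$
v_A=g_A+4r^{-\ell}g_M,\qquad R=R(v_A).
$$

*Then*

$$
\mathbb E\,v_A(R)\ \le\ 8r^{-\ell}\,\mathbb E\sqrt{|R|}+\frac{8t}{r-1}.
$$

*Proof.* Generate $A$ through a chain $M=A_0\supseteq A_1\supseteq\dots\supseteq A_\ell=A$, where $A_{j+1}$ is a uniformly random subset of $A_j$. Let $\lambda_j=2r^{j-\ell}$, and consider the reports

$$
w_j=\lambda_j\,f_{A_{j+1},A_j}\quad(0\le j<\ell),\qquad w_\ell=v_A .
$$

We apply (T) along the cycle $w_0\to w_1\to\dots\to w_\ell\to w_0$. Write $R_j=R(w_j)$ and

$$
x_j=\mathbb E\bigl[\lambda_j\,g_{A_j}(R_j)-p(w_j)\bigr]\qquad(0\le j\le\ell),
$$

where the expectation is over the chain and the mechanism's coins.

For $j<\ell$, Lemma 1 gives $(1-\varepsilon)w_j\ge\lambda_{j+1}g_{A_{j+1}}-\lambda_jt$. Using this inequality, then (T), then Lemma 2 conditioned on $A_j$, we get

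$$
\begin{aligned}
x_{j+1}-\lambda_jt
&\le\mathbb E\bigl[(1-\varepsilon)\,w_j(R_{j+1})-p(w_{j+1})\bigr]\\
&\le\mathbb E\bigl[w_j(R_j)-p(w_j)\bigr]\\
&\le x_j+3\lambda_jt .
\end{aligned}
$$

Since $\sum_{j<\ell}\lambda_j\le2/(r-1)$, summing over $j$ gives

$$
\mathbb E\bigl[2g_A(R)-p(v_A)\bigr]=x_\ell\ \le\ x_0+\frac{8t}{r-1}. \tag{1}
$$

To close the cycle, note that $(1-\varepsilon)v_A\ge2r^{-\ell}g_M=\lambda_0g_{A_0}$. So (T) gives

$$
x_0\ \le\ \mathbb E\bigl[(1-\varepsilon)\,v_A(R_0)-p(w_0)\bigr]\ \le\ \mathbb E\bigl[v_A(R)-p(v_A)\bigr]. \tag{2}
$$

When we combine (1) and (2), the payment cancels:

$$
2\,\mathbb E\,g_A(R)\le\mathbb E\,v_A(R)+\frac{8t}{r-1}.
$$

Substituting $2g_A=2v_A-8r^{-\ell}g_M$ proves the lemma. $\blacksquare$

## 4. Proof of the Theorem

Put $\ell=\lceil\log_2n\rceil$, $\sigma=\sqrt{m/n}$ and $k=\lfloor m/n\rfloor$. Then $1/(2n)\le2^{-\ell}\le1/n$ and $r^{-\ell}\le n^{-\gamma}$. Since $m\ge n^4$ and $\gamma<1/6$, we also have $t/\sigma=n^{1/2}m^{-1/6}\le n^{-\gamma}$. Lemma 3 therefore gives

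$$
\mathbb E\,v_A(R)\ \le\ 8n^{-\gamma}\Bigl(\mathbb E\sqrt{|R|}+\frac{\sigma}{r-1}\Bigr). \tag{3}
$$

To bound the optimum, let $X$ be any binomial variable with mean $\mu\ge m/(6n)$. Then $\mu>8$, so Chebyshev's inequality gives $\Pr[X<\mu/2]\le4/\mu\le1/2$. Hence

$$
\mathbb E\sqrt{\min(X,k)}\ \ge\ \frac12\sqrt{\frac m{12n}}\ \ge\ \frac\sigma7 . \tag{4}
$$

**(a) Auctions.** Give the bidders independent copies of the random valuation $v_A$, and let $S_1,\dots,S_n$ be the bundles they receive. Inequality (3) holds for each bidder conditioned on the others' valuations, so it holds unconditionally. The bundles are disjoint, so $\sum_i\sqrt{|S_i|}\le\sqrt{nm}=n\sigma$. Summing (3) over the bidders gives

$$
\mathbb E[\text{welfare}]\ \le\ \frac{8r}{r-1}\,n^{-\gamma}\cdot n\sigma .
$$

Now consider giving each bidder the items that lie in her set $A$ and in no other bidder's set. The number of such items is binomial, with mean

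$$
m\,2^{-\ell}(1-2^{-\ell})^{n-1}\ \ge\ \frac m{2n}\Bigl(1-\frac1n\Bigr)^{n-1}\ \ge\ \frac{m}{2en}\ \ge\ \frac m{6n}.
$$

By (4), $\mathbb E[\mathrm{OPT}]\ge n\sigma/7$. Since $\mathbb E[\text{welfare}]\ge c\,\mathbb E[\mathrm{OPT}]$, we conclude that $c\le\frac{56r}{r-1}n^{-\gamma}$.

**(b) Public projects.** Give the player the random valuation $v_A$. Feasibility forces $\sqrt{|R|}\le\sigma$, so by (3) the expected welfare is at most $\frac{8r}{r-1}n^{-\gamma}\sigma$. The optimum is at least $\sqrt{\min(|A|,k)}$, whose expectation is at least $\sigma/7$ by (4). The same bound on $c$ follows. $\blacksquare$

**Remark (where $\psi$ comes from).** Dughmi and Vondrák use the functions $1-(1-a/\alpha)_+(1-b/\alpha)_+$ and choose a threshold $\alpha$ at each level according to the mechanism's behaviour. For $a\ge b>0$,

$$
\int_0^\infty\Bigl[1-\Bigl(1-\frac a\alpha\Bigr)_+\Bigl(1-\frac b\alpha\Bigr)_+\Bigr]\frac{d\alpha}{\sqrt\alpha}
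=\frac43\cdot\frac{3a+b}{\sqrt a}.
$$

The second branch of $\psi$ thus uses all their thresholds at once, so none has to be chosen. The proof above does not depend on this identity.
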